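\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bop}{\mathbb{B}}
\newcommand{\Cop}{\mathbb{C}}
\newcommand{\Hop}{\mathbb{H}}
\newcommand{\Sop}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Bead creation and abacus-histories from one cofactor~expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bernstein operator acts on a Schur function by adding one bead to its
abacus, with a sign. Loehr and Warrington proved this by an involution and
used it to obtain abacus-history formulas for the Schur expansions of
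$H_\alpha$, $C_\alpha$, and $B_\alpha$. We prove the bead-creation theorem
directly from the definitions, using one partial fraction expansion and one
cofactor expansion. No Pieri rule, Jacobi--Trudi identity, scalar product,
or involution is needed. We then derive the abacus-history formulas, and we
obtain the Schur coefficients of three-row Hall--Littlewood polynomials as
a difference of two geometric sums.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Several families of symmetric functions can be built from the constant $1$
by applying one linear operator for each row of a partition. Let $\Lambda$
be the algebra of symmetric functions over $\Q(q)$. The basic examples are
the \emph{Bernstein operators} $\Sop_m$~\cite[p.~69]{Zel}, which satisfy
\begin{equation}\label{eq:create}
 s_\mu=\Sop_{\mu_1}\Sop_{\mu_2}\cdots\Sop_{\mu_L}(1)
\end{equation}
for each partition $\mu=(\mu_1,\ldots,\mu_L)$, together with
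\begin{equation}\label{eq:commute}
 \Sop_m\Sop_n=-\Sop_{n-1}\Sop_{m+1}\qquad(m,n\in\Z).
\end{equation}
Jing's operators $\Hop_m$~\cite{Jing} play the same role for
Hall--Littlewood polynomials. Their variants $\Cop_m$ and $\Bop_m$ occur in
the work of Haglund, Morse, and Zabrocki~\cite{HMZ}. For $\alpha\in\Z^L$, put
\[
 \Hop_\alpha=\Hop_{\alpha_1}\cdots\Hop_{\alpha_L},\qquad
 \Cop_\alpha=\Cop_{\alpha_1}\cdots\Cop_{\alpha_L},\qquad
 \Bop_\alpha=\Bop_{\alpha_L}\cdots\Bop_{\alpha_1},
\]
and write $H_\alpha$, $C_\alpha$, $B_\alpha$ for the images of $1$.

Loehr and Warrington~\cite{LW} expressed the action of these products on the
Schur basis as signed sums over \emph{abacus-histories}. Their formulas all
rest on the \emph{bead-creation theorem}~\cite[Theorem~2]{LW}, which computes
$\Sop_m(s_\mu)$ for every integer $m$ and partition $\mu$. Our main purpose
is to give a simpler proof of that theorem. In finitely many variables,
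partial fractions turn the definition of $\Sop_m$ into a sum over the ways
of deleting one variable. On a Schur function, this sum is the cofactor
expansion of an alternant with one extra row, and that row is the new bead.
We also prove the other two principal results of~\cite{LW} in full, namely
the abacus-history formulas and the three-row formula~\cite[Theorem~5]{LW}.

Each earlier proof of bead creation that we know begins from a substantial
theorem about Schur functions. The proof in~\cite{LW} applies two Pieri
rules, cancels terms by an involution, and classifies the fixed points.
Carrell and Goulden~\cite{CG} had proved an equivalent statement by the same
three steps on Ferrers diagrams. Hird, Jing, and Stitzinger~\cite{HJS} gave
shorter derivations, which take \eqref{eq:create} and~\eqref{eq:commute} as
known. The classical algebraic argument goes through the Jacobi--Trudi
identity (see \cite[I.5, Ex.~29]{Mac} and~\cite[Sec.~5]{Zab}), and a variant
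uses the Cauchy identity~\cite[Sec.~6]{FJK}. The proof below is a single
chain of equalities, and the only fact about Schur functions that it uses is
their definition as quotients of alternants.

The technique has precedents. The closest we know is Macdonald's proof of
the raising-operator formula for Hall--Littlewood
functions~\cite[III~(2.15)]{Mac}. There a series with $x_j$ deleted is
expanded in powers of $x_j$ and summed over $j$ by partial fractions, inside
an induction on a multivariate generating function. Garsia and
Haiman~\cite{GH} use partial fractions similarly to put Macdonald's
difference operator in plethystic form. Our contribution is to observe that
one application of this device to the alternant gives the whole
bead-creation theorem, including its signs and zeros. The statements we
prove are not new, and our proofs are algebraic where those of~\cite{LW} are
bijective.

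Section~\ref{sec:alg} collects the definitions. Section~\ref{sec:comb}
proves the bead-creation theorem and derives the rule for $\Hop_m$.
Section~\ref{sec:hist} treats abacus-histories and the three-row formula.
An appendix, which the proofs do not use, translates the definitions into
the language of adjoint operators.

\section{Algebraic Setup for Creation Operators}
\label{sec:alg}

As usual, $p_k$ and $h_k$ are the power-sum and complete symmetric
functions. Thus $\Lambda=\Q(q)[p_1,p_2,\ldots]$ and
$\sum_k h_kz^k=\prod_i(1-x_iz)^{-1}$, with $h_k=0$ for $k<0$. Two elements
of $\Lambda$ are equal if they agree in $n$ variables for all large $n$.

\subsection{Alternants and Schur Functions}

For variables $x=(x_1,\ldots,x_n)$ and a list $\beta$ of $n$ nonnegative
integers, let
\[
 A_\beta(x)=\det\bigl(x_j^{\beta_i}\bigr)_{1\le i,j\le n}.
\]
Put $\delta(n)=(n-1,\ldots,1,0)$ and
$V(x)=A_{\delta(n)}(x)=\prod_{i<j}(x_i-x_j)$. If the partition $\mu$ is
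written with $n$ parts, zeros allowed, then by definition
\begin{equation}\label{eq:schur}
 s_\mu(x)=A_{\mu+\delta(n)}(x)/V(x).
\end{equation}

\subsection{The Operators $\Sop_m$, $\Hop_m$, $\Cop_m$, and $\Bop_m$}

We use the plethystic definitions of~\cite{HMZ,LW}. For $P\in\Lambda$, let
$P[X\pm t]\in\Lambda[t]$ be the result of replacing each $p_k$ by
$p_k\pm t^k$. Then $\Sop_m(P)$ is the coefficient of $z^m$ in
$P[X-1/z]\sum_k h_kz^k$. That is,
\begin{equation}\label{eq:defS}
 \Sop_m(P)=\sum_{c\ge0}P_c\,h_{m+c},
 \qquad\text{where }P[X-t]=\sum_{c\ge0}P_c\,t^c.
\end{equation}
Likewise, $\Hop_m(P)$ is the coefficient of $z^m$ in
$P[X+q/z-1/z]\sum_k h_kz^k$, where $p_k$ is now replaced by
$p_k+(q/z)^k-(1/z)^k$. Finally,
\begin{equation}\label{eq:defCB}
 \Cop_m=(-1/q)^{m-1}\,\Hop_m\big|_{q\to1/q},\qquad
 \Bop_m=\omega\,\Hop_m\,\omega,
\end{equation}
where $\omega$ is the linear involution $s_\mu\mapsto s_{\mu'}$ and $\mu'$ is
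the conjugate of $\mu$.

\section{Combinatorial Action of Creation Operators}
\label{sec:comb}

\subsection{Abaci and Gap Labels}

Write $\mu$ with $N\ge0$ parts. Its \emph{$N$-bead abacus} has \emph{beads}
at the positions listed in $\beta=\mu+\delta(N)$ and \emph{gaps} at the other
nonnegative integers. A gap with $g$ gaps to its left and $b$ beads to its
right receives the \emph{label} $g-b$ and the \emph{sign} $(-1)^b$. This gap
is in position $g+(N-b)$. So there is a gap labeled $m$ exactly when
position $m+N$ is a gap.

Appending a zero to $\mu$ shifts the abacus one place right and puts a bead
in position $0$. This preserves the labels, the signs, and the partition
obtained by filling any given gap. We are therefore free to enlarge $N$.

\subsection{Abacus Rule for $\Sop_m$}

\begin{theorem}[{Bead creation, \cite[Theorem~2]{LW}}]\label{thm:bead}
Let $\mu$ be a partition and $m\in\Z$. If the abacus of $\mu$ has a gap with
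label $m$ and sign $\epsilon$, then $\Sop_m(s_\mu)=\epsilon s_\lambda$, where
the abacus of $\lambda$ is obtained by putting a bead in that gap. If there
is no such gap, then $\Sop_m(s_\mu)=0$.
\end{theorem}

\begin{proof}
Write $\mu$ with $N$ parts, where $N\ge-m$ is arbitrarily large, and let
$\beta=\mu+\delta(N)$. Work in the variables $x=(x_1,\ldots,x_{N+1})$, and
let $x^{(j)}$ be this list with $x_j$ deleted. Partial fractions in $z$ give
\[
 \frac{z^N}{\prod_i(1-x_iz)}=\sum_j\frac{w_j}{1-x_jz},\qquad
 w_j=\prod_{i\ne j}\frac1{x_j-x_i}=(-1)^{j-1}\frac{V(x^{(j)})}{V(x)}.
\]
Hence $h_k=\sum_j w_jx_j^{k+N}$ for all $k\ge-N$.

Take $P=s_\mu$ in~\eqref{eq:defS}. Setting $t=x_j$ removes $x_j$ from every
power sum, so $\sum_cP_c\,x_j^c=s_\mu(x^{(j)})$. Therefore
\begin{equation}\label{eq:main}
\begin{aligned}
 \Sop_m(s_\mu)
 &=\sum_cP_c\sum_jw_jx_j^{m+c+N}
  =\sum_jw_jx_j^{m+N}s_\mu(x^{(j)})\\
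 &=\sum_j(-1)^{j-1}x_j^{m+N}\frac{A_\beta(x^{(j)})}{V(x)}
  =\frac{A_{(m+N,\,\beta)}(x)}{V(x)}.
\end{aligned}
\end{equation}
The last two steps are~\eqref{eq:schur} and cofactor expansion along the
first row.

If position $m+N$ holds a bead, the last determinant has two equal rows and
vanishes. Otherwise this position is the gap labeled $m$. If $b$ beads lie
to its right, moving the first row down $b$ places sorts the exponents, and
the quotient is $(-1)^bs_\lambda(x)$.
\end{proof}

\begin{example}
For $\mu=(3,1,1)$, $N=3$, and $m=1$, we have $\beta=(5,2,1)$ and $m+N=4$.
Since $A_{(4,5,2,1)}=-A_{(5,4,2,1)}$, we get
$\Sop_1(s_{(3,1,1)})=-s_{(2,2,1,1)}$. The involution in~\cite{LW} reaches
this answer by canceling $22$ of $23$ signed objects.
\end{example}

For $m\ge\mu_1$ no sorting is needed, so $\Sop_m(s_\mu)=s_{(m,\mu)}$
and~\eqref{eq:create} follows. Applying~\eqref{eq:main} twice shows that, in
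$N+2$ variables, $\Sop_m\Sop_n(s_\mu)$ and $\Sop_{n-1}\Sop_{m+1}(s_\mu)$ have
numerators $A_{(m+N+1,\,n+N,\,\beta)}$ and $A_{(n+N,\,m+N+1,\,\beta)}$. These
differ by a row exchange, which proves~\eqref{eq:commute}.

\begin{remark}
The Jacobi--Trudi identity, which the classical proof quotes, already
carries the content of Theorem~\ref{thm:bead}. Let
$D(\alpha)=\det(h_{\alpha_i+j-i})$ for $\alpha\in\Z^L$. Replace the first row
of $D(m,\alpha)$ by $(1,t,\ldots,t^L)$ and, working from the right, subtract
$t$ times each column from the next. Since $h_k[X-t]=h_k-th_{k-1}$, the
result is $D(\alpha)[X-t]$. So~\eqref{eq:defS} gives
$\Sop_m(D(\alpha))=D(m,\alpha)$. To reach Theorem~\ref{thm:bead} this way,
one must still prove that $D(\mu)=s_\mu$. In our approach that identity is a
corollary, by~\eqref{eq:create}.
\end{remark}

\subsection{Abacus Rule for $\Hop_m$}

Let $\beta=\mu+\delta(N)$ and set $\beta_{N+1}=-1$. A \emph{west move} takes
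the beads to positions $\gamma_1,\ldots,\gamma_N$ with
$\beta_{i+1}<\gamma_i\le\beta_i$, so no bead reaches the starting position of
another. Its \emph{size} is $c=\sum_{i=1}^N(\beta_i-\gamma_i)$. We write
$\rho\prec\mu$ when $\rho+\delta(N)$ is such a list $\gamma$. This says that
$\mu_{i+1}\le\rho_i\le\mu_i$ for all $i$, a condition independent of $N$, and
then $c=|\mu|-|\rho|$. West moves arise from the classical branching
rule~\cite[I.5]{Mac}, whose standard determinant proof we include.

\begin{lemma}\label{lem:west}
For each partition $\mu$, we have
$s_\mu[X+t]=\sum_{\rho\prec\mu}t^{|\mu|-|\rho|}s_\rho$.
\end{lemma}

\begin{proof}
Let $x=(x_1,\ldots,x_N)$. The left side becomes $s_\mu(x,t)$, whose
numerator in~\eqref{eq:schur} has row exponents
$\beta_1+1,\ldots,\beta_{N+1}+1$. For $i=1,\ldots,N$ in turn, subtract
$t^{\beta_i-\beta_{i+1}}$ times row $i+1$ from row $i$. The last column
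becomes $(0,\ldots,0,1)$, and for $i,j\le N$ the $(i,j)$-entry becomes
\[
 x_j^{\beta_i+1}-t^{\beta_i-\beta_{i+1}}x_j^{\beta_{i+1}+1}
 =(x_j-t)\sum_{\beta_{i+1}<\gamma_i\le\beta_i}
   t^{\beta_i-\gamma_i}x_j^{\gamma_i}.
\]
Factor $x_j-t$ out of column $j$, expand by linearity in the rows, and divide
by $V(x,t)=V(x)\prod_j(x_j-t)$.
\end{proof}

In Lemma~\ref{lem:west}, put $t=q/z$ and replace $X$ by $X-1/z$. Multiplying
by $\sum_kh_kz^k$ and extracting the coefficient of $z^m$ gives
\begin{equation}\label{eq:Hstep}
 \Hop_m(s_\mu)=\sum_{\rho\prec\mu}q^{|\mu|-|\rho|}\,
 \Sop_{m+|\mu|-|\rho|}(s_\rho).
\end{equation}
By Theorem~\ref{thm:bead}, $\Hop_m$ thus makes a west move of any size $c$,
with weight $q^c$, and then fills the gap labeled $m+c$, with the sign of
that gap.

\section{Abacus-History Expansions of $H_\alpha$, $C_\alpha$, and $B_\alpha$}
\label{sec:hist}

\subsection{The General Formulas}

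For $\alpha\in\Z^L$, an \emph{abacus-history} in $\AH(\alpha,\mu)$ begins
with the abacus of $\mu$ and runs for $L$ time steps. Step $i$ consists of a
west move of some size $c_i$, followed by the creation of a bead in the gap
labeled $\alpha_{L+1-i}+c_i$. This gap is required to exist. For a history
$T$, let $\wt(T)=c_1+\cdots+c_L$, let $\sgn(T)$ be the product of the signs
of the filled gaps, and let $\sh(T)$ be the partition of the final abacus.
Write $|\alpha|$ for the sum of the entries of $\alpha$, and $\alpha^*$ for
its reversal.

\begin{theorem}[{\cite[Sec.~4.1]{LW}}]\label{thm:hist}
For every $\alpha\in\Z^L$ and every partition $\mu$,
\begin{align*}
 \Hop_\alpha(s_\mu)&=\sum_{T\in\AH(\alpha,\mu)}
   \sgn(T)\,q^{\wt(T)}s_{\sh(T)},\\
 \Cop_\alpha(s_\mu)&=(-1/q)^{|\alpha|-L}\sum_{T\in\AH(\alpha,\mu)}
   \sgn(T)\,q^{-\wt(T)}s_{\sh(T)},\\
 \Bop_\alpha(s_\mu)&=\sum_{T\in\AH(\alpha^*,\mu')}
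   \sgn(T)\,q^{\wt(T)}s_{\sh(T)'}.
\end{align*}
For empty $\mu$ these are the Schur expansions of $H_\alpha$, $C_\alpha$, and
$B_\alpha$.
\end{theorem}

\begin{proof}
Applying~\eqref{eq:Hstep} and Theorem~\ref{thm:bead} to each of the $L$
factors gives the first formula. The other two follow
from~\eqref{eq:defCB}, the last because
$\Bop_\alpha=\omega\,\Hop_{\alpha^*}\,\omega$.
\end{proof}

\begin{remark}
The bead-destruction rule for $\Bop_m$ in~\cite{LW} is the mirror image of
the rule for $\Hop_m$. Extend the abacus by infinitely many beads on the
left. It then records the boundary of the Ferrers diagram, so $\omega$
reverses it and exchanges beads with gaps. A bead sliding west across $k$
gaps turns into $k$ adjacent beads each moving one place west. Hence
$\Bop_m$ moves any $c$ distinct beads one place west without collisions,
with weight $q^c$. It then deletes the bead, if there is one, having $b$
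beads to its right and $g$ gaps to its left with $b-g=m+c$. The sign is
$(-1)^g$, and the term is zero if no such bead exists.
\end{remark}

\subsection{Application to Partitions with Three Rows}

In~\cite{LW}, the next formula is proved by constructing a second
involution, checking that it is well defined, and counting its fixed points.
We group the histories by the position of the last bead created. There are
only two groups, and each contributes a geometric sum. This grouping is the
three-row case of the Morris recursion~\cite{Morris}, in the form given by
Bryan and Jing~\cite{BJ}; here it is read directly from
Theorem~\ref{thm:hist}.

\begin{theorem}[{\cite[Theorem~5]{LW}}]\label{thm:three}
Let $\lambda$ and $\nu$ be partitions of the same integer, each written with
three nonnegative parts. Put
\[
 u=\lambda_1-\nu_1,\qquad v=\nu_3-\lambda_3,\qquad
 d=\lambda_1-\lambda_2,\qquad r=\lambda_2-\lambda_3.
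\]
Then $s_\lambda$ occurs in $H_\nu$ with coefficient
\[
 \sum_{b=0}^{\min(u,v,d,r)}q^{u+v-b},
\]
where a sum is zero if its upper limit is less than its lower limit.
\end{theorem}

\begin{proof}
Start from the abacus with no beads. After two steps the beads are at
$\nu_3-a$ and $\nu_2+1+a$ for some $0\le a\le\nu_3$, with weight $q^a$ and
sign $+1$. In the third step let the west move have size $c$, with the left
bead moving $b$ places. The new bead appears at $\nu_1+2+c>\nu_3$, so the
left bead stays leftmost.

For the history to end at $(\lambda_1+2,\lambda_2+1,\lambda_3)$, we thus need
$a=v-b$. Also, if $y$ is the final position of the second bead, then
\[
 (c,y)=(u,\ \lambda_2+1)\ \text{ with sign }+1,\quad\text{or}\quad
 (c,y)=(u-d-1,\ \lambda_1+2)\ \text{ with sign }-1.
\]
In both cases $|\lambda|=|\nu|$ ensures that moving the second bead $c-b$
places does bring it to $y$. The remaining conditions are $0\le b\le c$,
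$a\ge0$, and $y>\nu_3-a=\lambda_3+b$. Together they say
$0\le b\le\min(c,v,y-\lambda_3-1)$, and the weight is $q^{c+v-b}$. Shifting
$b$ by $d+1$ in the negative case, we find that the coefficient is
\[
 \sum_{b=0}^{\min(u,\,v,\,r)}q^{u+v-b}
 \;-\sum_{b=d+1}^{\min(u,\;v+d+1,\;r+2d+2)}q^{u+v-b}.
\]
The terms with $b\le d$ form the asserted sum. A term with $b>d$ can occur
only if $u>d$, that is, $\lambda_2>\nu_1$. But then $v-u=\lambda_2-\nu_2>0$
and $r-v=\lambda_2-\nu_3>0$. Both upper limits therefore equal $u$, and all
terms with $b>d$ cancel.
\end{proof}

\begin{example}
For $\nu=(2,2,2)$ and $\lambda=(3,3,0)$, we have $(u,v,d,r)=(1,2,0,3)$. The
two sums are $q^3+q^2$ and $q^2$, so the coefficient is $q^3$.
\end{example}

The last step of the proof is special to three rows. It does not address the
question in~\cite{LW} of finding an involution on abacus-histories that
proves Schur positivity of $H_\nu$ for every partition $\nu$.

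\section{Appendix: The Operators in Adjoint Form}
\label{sec:app}

Let $f^\perp$ be the adjoint of multiplication by $f$ for the Hall scalar
product. The map $f\mapsto f^\perp$ is a ring homomorphism with
$p_k^\perp=k\,\partial/\partial p_k$~\cite[I.5, Ex.~3]{Mac}. The series
$\sum_ch_ct^c=\exp(\sum_kp_kt^k/k)$ has reciprocal $\sum_ce_c(-t)^c$, where
$e_c$ is the elementary symmetric function. Their adjoints are thus
$\exp(\pm\sum_kt^k\,\partial/\partial p_k)$, and Taylor's formula gives
\[
 P[X+t]=\sum_{c\ge0}t^c\,h_c^\perp(P),\qquad
 P[X-t]=\sum_{c\ge0}(-t)^c\,e_c^\perp(P).
\]
So \eqref{eq:defS} and~\eqref{eq:Hstep} can be rewritten as
\[
 \Sop_m=\sum_{c\ge0}(-1)^ch_{m+c}\,e_c^\perp,\qquad
 \Hop_m=\sum_{c\ge0}q^c\,\Sop_{m+c}\,h_c^\perp.
\]
These are the alternative definitions used in~\cite{LW}.

\end{document}
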